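\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand\phi\varphi
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\T{\mathbb T}
\newcommand\bg{\mathbf g}
\newcommand\bG{\mathbf G}
\newcommand\bb{\mathbf b}
\newcommand\bw{\mathbf w}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cQ{\mathcal Q}
\newcommand\cU{\mathcal U}

\begin{document}
\title[Sharp ranges of equidistribution for additive functions]{Sharp ranges of joint equidistribution for polynomially-defined additive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $M$ additive functions given at the primes by polynomials of maximal degree $D$ with linearly independent derivatives. For $M\ge2$ we find a necessary and sufficient condition on a growing modulus $q$ for their joint equidistribution modulo $q$. For $M=1$ we go beyond the Siegel--Walfisz range and locate the true threshold, which for the sum of the prime factors of $n\le x$ is $q=\exp((\sqrt2+o(1))\sqrt{\log x\log\log x})$. We also determine how many prime factors above $q$ are needed to restore equidistribution for $q\le(\log x)^K$: the optimal numbers are $MD-\binom M2$ in general and $2M-1$ for squarefree $q$. A larger constant suffices for all $q=x^{o(1)}$. These results sharpen theorems of Singha Roy.
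\end{abstract}
\maketitle

\section{Introduction}
A family $\bg=(g_1,\dots,g_M)$ of integer-valued arithmetic functions is \textsf{jointly equidistributed} modulo $q$ when
\begin{equation}\label{eq:def}
\#\{n\le x:\bg(n)\equiv\bb\pmod q\}\sim\frac x{q^M}\qquad(x\to\infty)
\end{equation}
for every $\bb\in\Z^M$. For additive functions and fixed $q$, Delange \cite{D69,D74} decided when this happens. Our subject is a modulus $q=q(x)\ge2$ that may grow. We call $\bg$ \textsf{equidistributed along $q$} if \eqref{eq:def} holds uniformly in $\bb$. Uniformity over a range of moduli amounts to equidistribution along every $q(x)$ taken from that range.

Throughout, the $g_i$ are fixed and \textsf{polynomially-defined}: they are additive, and $\bg(p)=\bG(p)$ at all primes, where $\bG=(G_1,\dots,G_M)\in\Z[T]^M$. We assume that $G_1',\dots,G_M'$ are linearly independent over $\Q$. We write $D$ and $D_{\min}$ for the largest and smallest of the degrees of the $G_i$, and $\cQ$ for the set of fixed moduli to which $\bg$ is jointly equidistributed. This set is closed under taking divisors, and contains every integer whose prime factors are all sufficiently large \cite[Corollary 2.5]{SR}.

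Pollack and Singha Roy \cite{PSR23} proved that $A(n)=\sum_{p^k\parallel n}kp$ is equidistributed uniformly for $q\le(\log x)^K$, and later found a nearly optimal error term in the same range \cite{PSR24}. Akande \cite{Ak} treated a single polynomially-defined function. For families, Singha Roy \cite[Theorem 1.1]{SR} obtained uniformity for $q\le(\log x)^K$ in $\cQ$ in three situations:
\begin{enumerate}
\item[(i)] $M=1$, with $q$ squarefree or $D=1$;
\item[(ii)] $M\ge2$ and $q^{M-1}\le(\log x)^{1-\delta}$, with $q$ squarefree or $D_{\min}=1$;
\item[(iii)] $q^{M-1/D_{\min}}\le(\log x)^{1-\delta}$.
\end{enumerate}
Examples in \cite{SR} show that the exponents in (ii) and (iii) cannot be improved for all families at once. This leaves open which moduli are admissible for a given family, and how far the range in (i) really extends.

Our first theorem replaces (i)--(iii) by an exact criterion. Let $U_q=(\Z/q\Z)^\times$, and put
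\begin{gather*}
N_q(\bw)=\#\{v\in U_q:\bG(v)\equiv\bw\pmod q\},\\
\xi(q)=\max_\bw N_q(\bw),\qquad \Xi(x,q)=\max_\bw\sum_{p\le x}\frac{N_q(\bw-\bG(p))}p .
\end{gather*}
Thus $\xi(q)/2\le\Xi(x,q)\ll\xi(q)\log\log x$. We call the curve $\cC=\bG(\mathbb C)$ \textsf{symmetric} if $\bw-\cC=\cC$ for some $\bw\in\mathbb C^M$.

\begin{thm}\label{thm:crit}
Let $q=q(x)\in\cQ$. If $M=1$, assume that $q\le(\log x)^K$ for a fixed $K$. Then $\bg$ is equidistributed along $q$ if and only if
\[
\frac{q^M}{\phi(q)}\,\Xi(x,q)=o(\log x).
\]
If $M=1$, or if $\cC$ is not symmetric, the same is true with $\xi(q)$ in place of $\Xi(x,q)$.
\end{thm}

One recovers (i)--(iii) from the bound $\xi(q)\ll D^{\omega(q)}$ for squarefree $q$ and Konyagin's bound $\xi(q)\ll q^{1-1/D_{\min}}$ \cite{Ko}. For $\bG=(T,T^2,\dots,T^M)$ with $M\ge2$, the criterion reads $q^M/\phi(q)=o(\log x)$. For $\bG=(T,T^3,\dots,T^{2M-1})$ it reads $q^M/\phi(q)=o(\log x/\log\log x)$, so symmetry does change the answer.

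For a single function, the moduli can be much larger, until they meet an obstruction from smooth numbers. Set
\[
L=\exp\bigl(\sqrt{\log x\log\log x}\bigr),\qquad H(x)=\max_{t\in\Z}\#\{n\le x:g(n)=t\}.
\]

\begin{thm}\label{thm:single}
Let $M=1$, fix $\delta\in(0,1)$, and let $q=q(x)\in\cQ$.
\begin{enumerate}
\item[(a)] We have $H(x)=xL^{-\sqrt{2D}+o(1)}$. If $g$ is equidistributed along $q$, then $qH(x)=o(x)$.
\item[(b)] Suppose that $\xi(q)\log q\le(\log x)^{1-\delta}$. Then $g$ is equidistributed along $q$ provided that $q\le L^{\sqrt{2D}-\delta}$. If $|g(n)|\le n^{O(1)}$, it is enough that $qH(x)=o(x)$.
\end{enumerate}
\end{thm}

In particular, \emph{$A(n)$ is equidistributed along $q$ if and only if $qH(x)=o(x)$}. More generally, we obtain the true extent of both cases of (i).

\begin{cor}\label{cor:ranges}
Let $M=1$, fix $\delta\in(0,1)$, and consider moduli in $\cQ$.
\begin{enumerate}
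\item[(a)] If $D=1$, or if $q$ is restricted to primes, then equidistribution holds uniformly for $q\le L^{\sqrt{2D}-\delta}$. It fails along every $q\ge L^{\sqrt{2D}+\delta}$.
\item[(b)] If $D\ge2$, then equidistribution holds uniformly for all squarefree
\[
q\le(\log x)^{(1-\delta)\log\log\log x/\log D}.
\]
For every such $g$, this becomes false if $1-\delta$ is changed to $1+\delta$.
\end{enumerate}
\end{cor}

We turn to restricted inputs. Let $P_k(n)$ be the $k$th largest prime factor of $n$, counted with multiplicity, or $1$ if there is none. By \cite[Theorems 1.2 and 1.3]{SR},
\begin{equation}\label{eq:restr}
\#\{n\le x:P_R(n)>q,\ \bg(n)\equiv\bb\pmod q\}\sim\frac x{q^M}
\end{equation}
for $q\le(\log x)^K$ in $\cQ$ when $R=MD+1$, and also when $R=2M$ and $q$ is squarefree. Whether $2M-1$ suffices in the second case is left open there. Let $W\ne0$ be the Wronskian of $G_1',\dots,G_M'$. Let $\mu$ be the greatest multiplicity of a nonzero complex root of $W$, with $\mu=0$ if there is none, and put
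\[
\kappa=\binom{M+1}2+\max\{\mu,1\}.
\]

\begin{thm}\label{thm:optR}
Fix $K\ge1$. Then \eqref{eq:restr} holds uniformly in $\bb$ and in $q\le(\log x)^K$ lying in $\cQ$, in each of these cases:
\begin{enumerate}
\item[(a)] $R=\kappa$;
\item[(b)] $R=\binom{M+1}2$ and $D=M$;
\item[(c)] $R=2M-1$ and $q$ is squarefree.
\end{enumerate}
It also holds for any larger fixed $R$; in particular, $R=MD-\binom M2$ always suffices. The condition $q\le(\log x)^K$ may be relaxed to $\log q\le(\log x)^{1-\delta}$ and $\tau(q)=(\log x)^{o(1)}$, with $\delta\in(0,1)$ fixed.
\end{thm}

In subsection \ref{ss:opt} we show that every family needs $R\ge\binom{M+1}2+\mu$. Hence (a) is optimal for each individual family with $\mu\ge1$, and (b) for each family with $D=M$. We show there too that $MD-\binom M2$ cannot be lowered for any $M$ and $D$, nor $2M-1$ for any $M\ge2$. With more prime factors, one reaches the widest possible range of moduli.

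\begin{thm}\label{thm:whole}
There is an $R$, depending only on $D$, such that \eqref{eq:restr} holds uniformly in $\bb$ whenever $q\in\cQ$ and $q=x^{o(1)}$.
\end{thm}

Conversely, \eqref{eq:restr} implies that almost all $n\le x$ have a prime factor above $q$, and this forces $q=x^{o(1)}$ by Dickman's theorem.

Some cases are not settled here. For $M=1$ and $D\ge2$, we have no exact criterion for those $q$ beyond all powers of $\log x$ that violate the hypothesis on $\xi(q)$ in Theorem \ref{thm:single}(b). And when $\mu=0$ and $D>M$, we determine the least $R$ for the individual family only to within $1$.

We use the division of the inputs into convenient and inconvenient ones from \cite{PSR23}, and the reduction of the main term to a bounded divisor of $q$ from \cite{SR}. To leave the Siegel--Walfisz range, we avoid counting primes in individual progressions modulo $q$. Instead we multiply together small power savings in exponential sums, one from each of several large prime factors. Exceptional zeros then cause no difficulty.

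\subsection*{Notation and conventions}
The letters $p,\ell$ denote primes, $P(n)=P_1(n)$, $e(t)=e^{2\pi it}$, and $\log_k$ is the $k$-fold iterated logarithm. The functions $\tau,\omega,\Omega$ have their usual meanings, and $\Psi(X,z)$ counts the $n\le X$ with $P(n)\le z$. We put $\T_q=(q^{-1}\Z/\Z)^M$. Implied constants may depend on $\bG$ and on all fixed parameters. In proving that a quantity tends to zero, we freely pass to subsequences of $x$.

\section{Preliminary discussion: Exponential sums and systems of congruences}
We begin with a form of $\ell$-adic stationary phase; compare \cite{CZ,Wr}. In this section, elements of $\overline{\Q}_\ell$ carry the $\ell$-adic absolute value, and the \textsf{norm} of a polynomial is the largest absolute value of a coefficient. A \textsf{ball of level $n$} is a set $B=a+\ell^n\Z_\ell\subset\Z_\ell$. For $F\in\Q_\ell[T]$, let $\|F\|_B$ be the norm of $F(a+\ell^nX)-F(a)$; it does not depend on the choice of $a\in B$. Put $m_0=2\lfloor\log D/\log\ell\rfloor+1$. Then $m_0=1$ if $\ell>D$, and $\ell^{m_0}\le D^3$ otherwise.

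\begin{lem}\label{lem:phase}
Let $\cU$ be $\Z_\ell$ or $\Z_\ell^\times$, and let $F\in\ell^{-e}\Z_\ell[T]$ have degree at most $D$. There are integers $0\le n\le e$ and $0\le m\le m_0$, and a ball $B$ of level $n$ meeting $\cU$, such that
\[
\|F\|_B\le\ell^m\qquad\text{and}\qquad\int_\cU e(F(v))\,dv\ll\ell^{-n-m/2}.
\]
In particular, the integral is $\ll\|F\|_{\Z_\ell}^{-1/(2D)}$.
\end{lem}

\begin{proof}
Suppose that $B^*=a+\ell^{j-1}\Z_\ell$ has $\|F\|_{B^*}=\ell^r$ with $r>m_0$. We claim that the integral over a ball $B'\subset B^*$ of level $j$ vanishes unless $F'$ has a root at distance less than $\ell^{1-j}$ from $B'$. Indeed, $f(X)=\ell^r(F(a+\ell^{j-1}X)-F(a))$ has norm $1$, so $f'$ has norm $\ell^{-t}$ with $\ell^t\le D$. If there is no such root, then factoring $f'$ shows that $|f'(X)|=\ell^{-t}$ throughout the class modulo $\ell$ corresponding to $B'$. Since $r\ge2t+2$,
\[
f(X+\ell^{r-t-1}Y)\equiv f(X)+\ell^{r-t-1}Yf'(X)\pmod{\ell^r}.
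\]
Averaging over $Y$ proves the claim. Note that a given root is this close to at most one ball of level $j$.

Choose $n$ minimal such that some ball of level $n$ meeting $\cU$ has $\|F\|_B\le\ell^{m_0}$. Then choose $m\ge0$ minimal such that one of these balls has $\|F\|_B\le\ell^m$. Clearly $n\le e$. By the claim, at most $D$ balls of level $n$ contribute to the integral. This suffices if $m=0$ or $\ell\le D$. Otherwise $m=1$, and each contributing ball $B'$ has $\|F\|_{B'}\ge\ell$. If equality holds, it contributes $O(\ell^{-n-1/2})$ by Weil's bound. If not, it contributes $O(\ell^{-n-1})$ by the claim. The last assertion follows from $\|F\|_{\Z_\ell}\le\ell^{nD}\|F\|_B\le\ell^{nD+m}$.
\end{proof}

\begin{lem}\label{lem:mixed}
If $\theta\in(\Q/\Z)^M$ has order $d$ and $\chi$ is a character modulo $d$, then
\[
\frac1{\phi(d)}\sum_{v\in U_d}\chi(v)e(\theta\cdot\bG(v))\ll d^{-1/(10D)}.
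\]
\end{lem}

\begin{proof}
First let $d=\ell^e$ and $F=\theta\cdot\bG$. The matrix of nonconstant coefficients of the $G_i$ has rank $M$, so for some $j\ge1$ the coefficient of $T^j$ in $F$ has absolute value $\gg\ell^e$. The squared modulus of our average is at most the mean, over $u\in U_d$, of
\[
\Bigl|\frac1{\phi(d)}\sum_{v\in U_d}e(F(uv)-F(v))\Bigr|.
\]
All but a proportion $O(\ell^{-e/2})$ of the $u$ have $|u^j-1|\ge\ell^{-e/2}$. For these, Lemma \ref{lem:phase} bounds the display by $O(\ell^{-e/(4D)})$. For general $d$, the Chinese Remainder Theorem now gives the bound $O(1)^{\omega(d)}d^{-1/(8D)}$.
\end{proof}

The next estimate is modelled on the study of the singular series in Tarry's problem (see \cite{ACK}). We note that $\kappa\ge\binom{M+1}2+1\ge2M$.

\begin{prop}\label{prop:moment}
Let $Z(\theta)=\phi(q)^{-1}\sum_{v\in U_q}e(\theta\cdot\bG(v))$. For $1\le k\le\kappa$,
\[
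\sum_{\theta\in\T_q}|Z(\theta)|^k\le\tau(q)^{O(1)}q^{(\kappa-k)/2}.
\]
If $W$ is constant, the same holds for $Z^*(\theta)=q^{-1}\sum_{v\bmod q}e(\theta\cdot\bG(v))$.
\end{prop}

\begin{proof}
As $M/\kappa\le1/2$, H\"older's inequality reduces us to $k=\kappa$. By multiplicativity, it suffices to obtain the bound $O((e+1)^2)$ for $q=\ell^e$.

Let $B=a+\ell^n\Z_\ell$ with $a$ a unit. Consider the $D\times M$ coefficient matrix of the polynomials $G_i(a+\ell^nX)-G_i(a)$, and let $\Delta_B$ be the largest absolute value of its $M\times M$ minors. By the Smith normal form, at most $\ell^{mM}/\Delta_B$ elements $\theta$ satisfy $\|\theta\cdot\bG\|_B\le\ell^m$. The derivatives of these polynomials have Wronskian $\ell^{n\binom{M+1}2}W(a+\ell^nX)$. By the Cauchy--Binet formula, its coefficients are integral combinations of the minors. Therefore
\[
\Delta_B\gg\ell^{-n\binom{M+1}2}\prod_\rho\max\{|a-\rho|,\ell^{-n}\}^{\mu_\rho},
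\]
where $\rho$ runs over the distinct nonzero roots of $W$, and $\mu_\rho\le\mu':=\max\{\mu,1\}$ is the multiplicity.

Distinct roots are at distance $\gg1$, uniformly in $\ell$, so all the factors but at most one are $\gg1$. For $1\le i\le n$, at most $\ell^{n-i}$ classes $a$ modulo $\ell^n$ have $|a-\rho|<\ell^{1-i}$. Summing over the balls of level $n$ that meet $\Z_\ell^\times$, we find that
\[
\sum_B\Delta_B^{-1}\ll\ell^{n\binom{M+1}2}\sum_{i=0}^n\ell^{n-i}\ell^{i\mu'}\le(n+1)\ell^{n\kappa}.
\]
Now sort the $\theta$ by the pair $(n,m)$ supplied by Lemma \ref{lem:phase}. This gives
\[
\sum_\theta|Z(\theta)|^\kappa\ll\sum_{n=0}^e\sum_{m=0}^{m_0}(n+1)\ell^{m(M-\kappa/2)}\ll(e+1)^2.
\]
We took $a$ to be a unit only in order to ignore a root of $W$ at $0$, so the assertion about $Z^*$ follows as well.
\end{proof}

Put $\Lambda_0(q)=q^M$, and for $k\ge1$ define
\[
\Lambda_k(q)=\frac{q^M}{\phi(q)^k}\max_\bw\#\Bigl\{(v_1,\dots,v_k)\in U_q^k:\sum_{j=1}^k\bG(v_j)\equiv\bw\pmod q\Bigr\}.
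\]

\begin{prop}\label{prop:Lambda}
In each of the cases \textup{(a)--(c)} of Theorem \ref{thm:optR},
\[
\Lambda_k(q)\ll\tau(q)^{O(1)}q^{\lceil(R-k)/2\rceil}\qquad(0\le k\le R).
\]
\end{prop}

\begin{proof}
We always have $R\ge2M-1$, which settles $k=0$. Let $k\ge1$.

(a) Orthogonality gives $\Lambda_k(q)\le\sum_\theta|Z(\theta)|^k$, and Proposition \ref{prop:moment} applies.

(b) A fixed nonzero multiple of each of $T,\dots,T^M$ is an integral combination of $1,G_1,\dots,G_M$. At the cost of a constant factor, we may therefore assume that $G_i=T^i$. Then $W$ is constant and $\kappa=R+1$. Let $r(\bw)$ count the solutions with the $v_j$ running over all residues modulo $q$. Translating each $v_j$ by $t$ shows that $r(\bw)=r(\bw(t))$, where
\[
w_i(t)=kt^i+\sum_{j=1}^i\binom ijw_jt^{i-j}.
\]
We express $r(\bw(t))$ by orthogonality and average over $t$ modulo $q$, obtaining
\[
q^{M-k}r(\bw)\le\sum_{\theta\in\T_q}|Z^*(\theta)|^k\,|Z^*(E\theta)|.
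\]
Here $E$ is a triangular integer matrix with all diagonal entries $k$, so $\theta\mapsto E\theta$ is at most $k^M$-to-one. By H\"older's inequality and Proposition \ref{prop:moment}, the right side is $\ll\sum_\theta|Z^*(\theta)|^{k+1}\le\tau(q)^{O(1)}q^{(R-k)/2}$. It remains to note that $q/\phi(q)\le\tau(q)$.

(c) We have $\lceil(R-k)/2\rceil=M-\lceil k/2\rceil$. So it suffices to show that, for large $\ell$, the variety $V$ defined by $\sum_j\bG(v_j)=\bw$ has $O(\ell^{\lfloor k/2\rfloor})$ points over $\F_\ell$. For such $\ell$ the $G_i'$ remain independent over every extension $\F_Q$ of $\F_\ell$. Orthogonality and Weil's bound give
\[
\#V(\F_Q)\le Q^{k-M}+D^kQ^{k/2}\ll Q^{k/2}.
\]
A geometrically irreducible variety of dimension $h$ has $(1+o(1))Q^h$ points over large fields of definition $\F_Q$ \cite{LW}. Hence $\dim V\le\lfloor k/2\rfloor$. By B\'ezout's inequality, the degrees of the components of $V$ sum to at most $D^M$, and so $\#V(\F_\ell)\le D^M\ell^{\lfloor k/2\rfloor}$.
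\end{proof}

\section{Preparation for the theorems: The main term for large moduli}
Fix an integer $J\ge20D(M+2)$, larger than any $R$ under consideration. Let $y$ satisfy
\[
\exp((\log x)^\epsilon)\le y\le x^{o(1)}
\]
for some fixed $\epsilon>0$. Call $n$ \textsf{convenient} if $P_1(n)>\dots>P_J(n)>\max\{y,P_{J+1}(n)\}$. An inconvenient $n$ either has a repeated prime factor above $y$, or has $P_J(n)\le y$. There are $O(x/y)$ integers $n\le x$ of the first kind. There are $o(x)$ of the second kind, by the Tur\'an--Kubilius inequality, since $\sum_{y<p\le x}1/p\to\infty$.

\begin{prop}\label{prop:main}
Uniformly in $\bb$ and in $q\le y^{1/6}$ lying in $\cQ$, the number $C(q)$ of convenient $n\le x$ with $\bg(n)\equiv\bb\pmod q$ satisfies $C(q)\sim x/q^M$.
\end{prop}

\begin{proof}
Let $\eta=1/\log x$, and let $I=(Y,(1+\eta)Y]$ with $y\le Y\le x$. By the prime number theorem, $I$ contains $\pi(I)\asymp\eta Y/\log Y$ primes. We claim that
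\begin{equation}\label{eq:chars}
\sum_{\chi\bmod d}\Bigl|\sum_{p\in I}\chi(p)\Bigr|\ll d^{1/(20D)}\pi(I)\qquad(d\le y^{1/6}).
\end{equation}
For $d\le(\log x)^{120D}$ this follows from the Siegel--Walfisz theorem. For larger $d$ we use Vaughan's mean value theorem \cite[Chapter 28]{Da}:
\[
\sum_{r\le d}\ \sum_{\substack{\chi\bmod r\\ \text{primitive}}}\max_{t\le2Y}|\psi(t,\chi)|\ll(Y+Y^{5/6}d+Y^{1/2}d^2)(\log dY)^4.
\]
After removing prime powers and summing by parts, this bounds the left side of \eqref{eq:chars} by $O(Y(\log x)^4)=O(\pi(I)(\log x)^6)$, which proves the claim.

Let $\theta\in\T_q$ have order $d$. We expand $e(\theta\cdot\bG(v))$ on $U_d$ in multiplicative characters. Lemma \ref{lem:mixed} and \eqref{eq:chars} then give
\begin{equation}\label{eq:primesum}
\sum_{p\in I}e(\theta\cdot\bG(p))\ll d^{-1/(20D)}\pi(I).
\end{equation}
A \textsf{box} $\mathcal B$ will mean the set of tuples of primes in a product of $J$ such intervals. Let $\mathcal B(q,\bw)$ count those of its tuples with $\sum_j\bG(p_j)\equiv\bw\pmod q$. Take an integer $\nu\ge1$, and put $Q=\gcd(q,\nu!)$. Each element of $\T_q\setminus\T_Q$ has order greater than $\nu$, and at most $d^M$ elements have order $d$. By orthogonality, \eqref{eq:primesum} and the choice of $J$,
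\begin{equation}\label{eq:box}
q^M\mathcal B(q,\bw)-Q^M\mathcal B(Q,\bw)\ll\#\mathcal B\sum_{d>\nu}d^{-2}\ll\frac{\#\mathcal B}\nu,
\end{equation}
with a constant independent of $\nu$. The case $\nu=1$ shows that $q^M\mathcal B(q,\bw)\ll\#\mathcal B$, and the same holds with $Q$ in place of $q$.

For each $m$, put $y_m=\max\{y,P(m)\}$, and cut $(y_m,\infty)$ at the points $y_m(1+\eta)^i$. Call a tuple of primes $p_1,\dots,p_J>y_m$ admissible if they are distinct and $mp_1\cdots p_J\le x$. Every convenient $n\le x$ arises from exactly $J!$ admissible tuples. To the boxes consisting entirely of admissible tuples, we apply \eqref{eq:box} with $\bw=\bb-\bg(m)$. The total error is $O(x/\nu)$.

Now take any tuple in a box that contains both admissible and inadmissible tuples. The integer $n'=mp_1\cdots p_J$ is at most $(1+\eta)^Jx$, and arises at most $J!$ times. Moreover, either $n'>(1+\eta)^{-J}x$, or $n'$ is divisible by some $pp'$ with $y<p\le p'\le(1+\eta)p$. So the number of tuples in these boxes, summed over $m$, is
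\[
\ll\eta x+x\sum_{y<p\le2x}\frac1p\Bigl(\eta+\frac1p\Bigr)=o(x).
\]
Using the upper bounds noted after \eqref{eq:box} for these boxes, we conclude that
\[
q^MC(q)=Q^MC(Q)+O(x/\nu)+o(x).
\]
For fixed $\nu$, the modulus $Q$ lies in a finite subset of $\cQ$. As almost all $n\le x$ are convenient, $Q^MC(Q)=x+o(x)$. We let $x\to\infty$, and then $\nu\to\infty$.
\end{proof}

For the inconvenient integers we need three standard estimates. The first is the Brun--Titchmarsh inequality and the second is \cite[Theorem III.5.1]{Te}. The third follows on splitting $m$ into a $y$-smooth number and fewer than $J$ primes.
\begin{gather}
\pi(2Y;q,v)\ll\frac Y{\phi(q)\log(2Y/q)}\qquad(Y\ge q),\label{eq:BT}\\
\Psi(X,z)\ll X\exp\Bigl(-\frac{\log X}{2\log z}\Bigr)\qquad(X\ge z\ge2),\label{eq:smooth}\\
\sum_{m\in\cM}\frac1m\ll(\log y)(\log_2x)^J,\qquad\text{where }\cM=\{m\le x:P_J(m)\le y\}.\label{eq:Msum}
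\end{gather}

\begin{lem}\label{lem:upper}
Fix $k\ge0$ and $\epsilon>0$. Let $q\le y\le\exp((\log x)^{1-\epsilon})$ and $x^{1/2}\le X\le x$. Consider the $n\le X$ with $P_J(n)\le y$ and $\bg(n)\equiv\bb\pmod q$ which, if $k\ge1$, also satisfy $P_1(n)>\dots>P_k(n)>\max\{q,P_{k+1}(n)\}$. Their number is
\[
\ll\frac X{q^M}\,\Lambda_k(q)\,\frac{\log y}{\log x}\,(\log_2x)^{O(1)}.
\]
\end{lem}

\begin{proof}
Put $z=x^{1/(\log_2x)^2}$. Let $k=0$. By \eqref{eq:smooth}, there are $O(X/\log x)$ integers $n\le X$ with $P(n)\le z$. The others are of the form $mP$ with $m\in\cM$ and $P>z$ prime, and number $\ll\sum_{m\in\cM}X/(m\log z)$. Now use \eqref{eq:Msum}.

For $k\ge1$, write $n=mP_1\cdots P_k$, where $P_j=P_j(n)\in(Y_j,2Y_j]$ and $Y_j\in\{q,2q,4q,\dots\}$. Given $m$ and the $Y_j$, the number of choices for the primes is, by \eqref{eq:BT},
\[
\ll\frac{\Lambda_k(q)}{q^M}\prod_{j=1}^k\frac{Y_j}{\log(2Y_j/q)}.
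\]
Also $\sum_{Y_j\le x}1/\log(2Y_j/q)\ll\log_2x$. If $Y_1\le z$, then \eqref{eq:smooth} leaves $O(X/(Y_1\cdots Y_k\log x))$ choices for $m$, which is acceptable. If $Y_1>z$, then $\log(2Y_1/q)\gg\log z$. In that case we sum first over $Y_1\le X/(mY_2\cdots Y_k)$, then over $Y_2,\dots,Y_k$, and finally over $m$ by \eqref{eq:Msum}.
\end{proof}

\section{The exact criterion: Proof of Theorem \ref{thm:crit}}
Lemma \ref{lem:upper} loses a factor $\log y$, because it allows every $m$ to produce the worst residue class. We shall show that few $m$ do so. The tool is a variant of the bound of Konyagin and Steger \cite{KS} for roots of congruences in short intervals.

\begin{lem}\label{lem:short}
Fix $E\ge1$ and $\eta>0$. There is a $c>0$ with the following property. Let $\Phi\in\Z[T]$ have degree at most $E$, and suppose that the greatest common divisor $\gamma$ of $q$ and the coefficients of $\Phi$ is at most $q^{\eta/2}$. Then each interval $I$ contains $O(1+|I|q^{-c})$ integers $t$ with $\gcd(q,\Phi(t))\ge q^\eta$.
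\end{lem}

\begin{proof}
Let $n=\lceil2(E+1)/\eta\rceil$ and $c=1/(2n^3)$. Suppose that an interval of length $q^c$ contains $n$ such integers $t_i$. Put $d_i=\gcd(q,\Phi(t_i))$ and $V=\prod_{i<j}|t_i-t_j|$. By Cramer's rule for a Vandermonde system, a prime power dividing $E+1$ of the $d_i$ divides $\gamma V$. Hence $\prod_id_i$ divides $q^E(\gamma V)^n$. This gives $q\le q^{n\eta/2-E}\le V^n\le q^{1/2}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:exc}
Fix $\eta>0$, and let $q$ be large. If $M=1$, assume that $\xi(q)\ge q^\eta$. There are a constant $c=c(\bG,\eta)\in(0,1)$ and a set $\cE\subset(\Z/q\Z)^M$ such that, for every interval $I$,
\begin{align}
\sum_{t\in I}N_q(\bw-\bG(t))&\ll\xi(q)(1+|I|q^{-c})&&\text{for }\bw\notin\cE,\label{eq:exc1}\\
\#\{t\in I:\bw-\bG(t)\in\cE\}&\ll1+|I|q^{-c}&&\text{for all }\bw.\label{eq:exc2}
\end{align}
The set $\cE$ is empty if $M=1$ or if $\cC$ is not symmetric.
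\end{lem}

\begin{proof}
Let $M=1$. The hypothesis forces $D\ge2$. Let $\Delta(w)$ be the resultant of $G(T)-w$ and $G'(T)$, a polynomial in $w$ of degree $D-1$. We claim that
\[
N_q(w)\le D^{\omega(q)}\gcd(q,\Delta(w))^2.
\]
It suffices to treat $q=\ell^e$. Write $\gcd(q,\Delta(w))=\ell^j$; the claim is trivial if $2j\ge e$. Otherwise every solution $v$ has $\ell^{j+1}\nmid G'(v)$. By Hensel's lemma, $v$ is then congruent modulo $\ell^{e-j}$ to one of the at most $D$ roots of $G-w$ in $\Z_\ell$, which proves the claim.

Thus $N_q(w-G(t))\le\xi(q)q^{-\eta/4}$ unless $\gcd(q,\Delta(w-G(t)))\ge q^{\eta/3}$. The leading coefficient of $\Delta(w-G(T))$ does not depend on $w$, so Lemma \ref{lem:short} applies to this polynomial. This yields \eqref{eq:exc1} for all $w$.

Now let $M\ge2$. The curve $\cC$ is closed, irreducible and defined over $\Q$. Let it be cut out by $\Phi_1,\dots,\Phi_h\in\Z[X_1,\dots,X_M]$. Fix an integer $u>D\max_j\deg\Phi_j$, and put
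\[
\Phi_\bw(T)=\sum_{j=1}^hT^{ju}\,\Phi_j(\bw-\bG(T)).
\]
If $N_q(\bw-\bG(t))>0$, then $q\mid\Phi_\bw(t)$. Let $\gamma(\bw)$ be the greatest common divisor of $q$ and the coefficients of $\Phi_\bw$, and let $\cE=\{\bw:\gamma(\bw)>q^{1/2}\}$. Then \eqref{eq:exc1} follows from Lemma \ref{lem:short}.

The coefficients of $\Phi_\bw$ are integer polynomials in $\bw$, whose common complex zeros are the $\bw$ with $\bw-\cC=\cC$. If there are none, the Nullstellensatz gives $\gamma(\bw)\ll1$, so $\cE$ is empty. There cannot be two. Indeed, $\cC$ would then be invariant under a nonzero translation, and so would be a line, contrary to the independence of the $G_i'$. If there is exactly one, it is rational. The Nullstellensatz then shows that $\gamma(\bw)$ divides $a_0(a_1w_1-a_2)^r$, for fixed integers $a_0,a_1,a_2,r$ with $a_0a_1\ne0$ and $r\ge1$. We obtain \eqref{eq:exc2} by applying Lemma \ref{lem:short} to $a_0(a_1w_1-a_1G_1(T)-a_2)^r$, whose leading coefficient is fixed.
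\end{proof}

We now prove the theorem. For $M\ge2$, either form of the criterion implies $q\ll\log x$. So does equidistribution, because some class modulo $q$ contains at least $\pi(x)/q$ primes. Hence we may always assume that $q\le(\log x)^K$. Take $y=\exp((\log x)^\epsilon)$ with $\epsilon=c/(8M)$, where $c$ comes from Lemma \ref{lem:exc} with $\eta=1/(3K)$. By Proposition \ref{prop:main}, equidistribution holds if and only if every class $\bb$ receives $o(x/q^M)$ inconvenient $n\le x$, uniformly in $\bb$.

\textit{Necessity.} The products $pP$ of two primes with $p\le x^{1/3}$ and $x^{1/2}<P\le x/p$ are inconvenient. By the Siegel--Walfisz theorem, the class $\bb$ receives
\[
\gg\frac x{\phi(q)\log x}\sum_{p\le x^{1/3}}\frac{N_q(\bb-\bG(p))}p
\]
of them. The maximum of this sum over $\bb$ is at least $\xi(q)/2$, and also at least $\Xi(x,q)-O(\xi(q))$. It is therefore $\gg\Xi(x,q)\gg\xi(q)$. So both forms of the criterion are necessary.

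\textit{Sufficiency.} We discard the $O(x/y)$ integers with a repeated prime factor above $y$. If $P_J(n)\le y$ and $P(n)\le x^{1/(2J)}$, then $n$ is a $y$-smooth number times some $a\le x^{1/2}$. By \eqref{eq:smooth}, there are at most $\sum_{a\le x^{1/2}}\Psi(x/a,y)=o(x/q^M)$ such $n$. Each remaining inconvenient $n$ is $mP$, with $m\in\cM$ and with $P>x^{1/(2J)}$ a prime not dividing $m$. By \eqref{eq:BT}, the number of these in the class $\bb$ is
\[
\ll\frac{x\,\Sigma}{\phi(q)\log x},\qquad\text{where }\Sigma=\sum_{m\in\cM}\frac{N_q(\bb-\bg(m))}m.
\]
By \eqref{eq:Msum}, $\Sigma\ll\xi(q)(\log x)^{2\epsilon}$. This finishes the proof if $q^M\xi(q)/\phi(q)\le(\log x)^{1/2}$. Otherwise $q\ge(\log x)^{1/(2M)}$, and $\xi(q)\ge q^\eta$ if $M=1$. So Lemma \ref{lem:exc} is available.

Suppose that for each $m'\in\cM$ we have a function $f_{m'}\ge0$ of period $q$, with $\sum_{t\in I}f_{m'}(t)\ll1+|I|q^{-c}$ uniformly. Summing dyadically, and using \eqref{eq:BT} for $p>q$, we get
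\[
\sum_{P(m')<p\le x}\frac{f_{m'}(p)}p\ll\frac1{P(m')}+\frac{\log q}{q^c}+\frac{q^{1-c}\log_2x}{\phi(q)}\ll\frac1{P(m')}+q^{-c/2}.
\]
We have $\sum_{m'}1/(m'P(m'))\ll1+\sum_p(\log p)/p^2\ll1$ and $q^{c/2}\ge(\log x)^{2\epsilon}$. It follows that
\begin{equation}\label{eq:weights}
\sum_{m'\in\cM}\ \sum_{P(m')<p\le x}\frac{f_{m'}(p)}{m'p}\ll1.
\end{equation}
Similarly, the $m$ with $P(m)^2\mid m$ have a bounded sum of reciprocals. Every other $m\in\cM$ is $m'p$, with $m'\in\cM$ and $p>P(m')$.

Call $m\in\cM$ exceptional if $\bb-\bg(m)\in\cE$. First let $f_{m'}(t)$ be the indicator of the condition $\bb-\bg(m')-\bG(t)\in\cE$. Then \eqref{eq:exc2} and \eqref{eq:weights} show that the exceptional $m$ have a bounded sum of reciprocals. Next let $f_{m'}(t)=N_q(\bb-\bg(m')-\bG(t))/\xi(q)$ for unexceptional $m'$, and $f_{m'}=0$ otherwise. Then \eqref{eq:exc1} and \eqref{eq:weights} give
\[
\Sigma\ll\xi(q)+\Xi(x,q)\sum_{m'\text{ exceptional}}\frac1{m'}.
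\]
Hence $\Sigma\ll\Xi(x,q)$ always, and $\Sigma\ll\xi(q)$ when $\cE$ is empty. \qed

\section{The true range for one function: Proof of Theorem \ref{thm:single}}
Let $M=1$, and put $\beta_0=\sqrt{2D}$, $\alpha_0=1/\beta_0$, $C=7\beta_0$ and $s=2^D$. For $\alpha>0$,
\begin{equation}\label{eq:amgm}
\frac1{2\alpha}+D\alpha\ge\beta_0,
\end{equation}
with equality only at $\alpha_0$, where both terms equal $\beta_0/2$. For $D=1$, this is the optimization that governs the popular values of $P(n)$; see \cite{Mc}. The theorem of Canfield, Erd\H os and Pomerance \cite{CEP} gives
\begin{equation}\label{eq:CEP}
\Psi(X,L^{\alpha+o(1)})=XL^{-1/(2\alpha)+o(1)},
\end{equation}
uniformly for $X=x^{1+o(1)}$ and for $\alpha$ in compact subsets of $(0,\infty)$.

\begin{lem}\label{lem:anti}
Fix $\beta,\lambda\ge0$. Let $q=L^{\beta+o(1)}$ be any modulus, and let $xL^{-2C}\le X\le x$. The number of squarefree $m\le X$ with $L^\lambda\le P(m)\le L^C$ and $g(m)\equiv b\pmod q$ is at most $XL^{-E(\beta,\lambda)+o(1)}$, uniformly in $X$ and $b$. Here $E(\beta,\lambda)$ is the minimum, over $0<\alpha\le C$, of
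\[
\frac1{2\alpha}+\Bigl(1-\frac1s\Bigr)\min\{D\alpha,\beta\}+\frac1s\min\{D\max\{\alpha,\lambda\},\beta\}.
\]
\end{lem}

\begin{proof}
Let $f_Y(\theta)=\sum_{t\le2Y}e(\theta G(t))$. Hua's lemma \cite[Theorem 4]{Hua} states that
\[
\int_0^1|f_Y(\theta)|^s\,d\theta\ll_\epsilon Y^{s-D+\epsilon}.
\]
This integral bounds the number of representations of any integer as $\sum_{j\le s/2}(G(t_j)-G(t_j'))$ with $t_j,t_j'\le2Y$. Only $O(1+Y^D/q)$ multiples of $q$ are represented. Hence
\[
\frac1q\sum_{r\bmod q}|f_Y(r/q)|^s\ll_\epsilon Y^{s+\epsilon}(Y^{-D}+q^{-1}).
\]
Let $1\le Y_j\le L^C$. By orthogonality and H\"older's inequality, a congruence $\sum_{j\le s}G(t_j)\equiv w\pmod q$ has at most
\begin{equation}\label{eq:hua}
L^{o(1)}\prod_{j=1}^sY_j\,(Y_j^{-D}+q^{-1})^{1/s}
\end{equation}
solutions with $t_j\le2Y_j$.

Only $x^{o(1)}$ of our $m$ have fewer than $s$ prime factors. Write the others as $m'P_1\cdots P_s$, where $P_j=P_j(m)\in(Y_j,2Y_j]$ and the $Y_j$ are powers of $2$. There are $L^{o(1)}$ choices for $Y_1\ge\dots\ge Y_s$, and $2Y_1\ge L^\lambda$. Put $Y_s=L^\alpha$. There are at most $\Psi(X/(Y_1\cdots Y_s),2Y_s)$ choices for $m'$, and for each of them \eqref{eq:hua} bounds the number of choices for the primes. The lemma now follows from \eqref{eq:CEP}. (For $\alpha$ below a small constant $\alpha_1$, monotonicity of $\Psi$ gives a saving of $L^{-1/(2\alpha_1)+o(1)}$, which is more than enough.)
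\end{proof}

By \eqref{eq:amgm}, we have
\begin{equation}\label{eq:E}
E(\beta,0)\ge\min\Bigl\{\beta_0,\ \beta+\frac1{2C}\Bigr\},\qquad E\Bigl(\beta_0,\frac32\alpha_0\Bigr)>\beta_0.
\end{equation}
For the second inequality, note that the expression being minimized exceeds $\beta_0$ when $\alpha\ne\alpha_0$, and equals $\beta_0+\beta_0/(4s)$ at $\alpha_0$.

In the rest of the proof we write $n=Sm$, with $S$ squarefull, $m$ squarefree and $\gcd(S,m)=1$. Since $\sum_{S>Y}1/S\ll Y^{-1/2}$, only $O(xL^{-C})$ integers $n\le x$ have $S>L^{2C}$. We may ignore them.

\textit{Proof of} (a). Fix a small $\epsilon>0$. By \eqref{eq:CEP}, there are $xL^{-\beta_0/2+o(1)}$ integers up to $x$ that are $L^{\alpha_0}$-smooth. Write each as $a^2$ times a squarefree number. Those with $a>L^\epsilon$ form a negligible proportion, by \eqref{eq:CEP} for $a\le L^{\beta_0}$ and trivially for larger $a$. Hence there are at least $xL^{-\beta_0/2-\epsilon+o(1)}$ squarefree $L^{\alpha_0}$-smooth integers up to $x$. On these, $|g|\ll L^{D\alpha_0}\log x$. As $\epsilon$ is arbitrary, the pigeonhole principle gives $H(x)\ge xL^{-\beta_0+o(1)}$.

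For the upper bound, consider the $n\le x$ with $g(n)=t$. If $P(n)^2\nmid n$, then $n/P(n)$ leaves at most $D$ possibilities for $P(n)$. Therefore
\begin{equation}\label{eq:fibre}
\#\{n\le x:g(n)=t,\ P(n)>L^C\}\ll xL^{-C}.
\end{equation}
For the other $n$, we apply Lemma \ref{lem:anti} with $X=x/S$, $\lambda=0$ and the modulus $\lfloor L^{\beta_0}\rfloor$. Summing over $S$ and using \eqref{eq:E}, we get $H(x)\le xL^{-\beta_0+o(1)}$.

Suppose that $g$ is equidistributed along $q$. Then $H(x)\le(1+o(1))x/q$, so $q\le L^{\beta_0+o(1)}$. Proposition \ref{prop:main} with $y=L^C$ now shows that each class receives $o(x/q)$ inconvenient integers. Together with \eqref{eq:fibre}, this gives $H(x)=o(x/q)$.

\textit{Proof of} (b). By (a), we may assume that $q=L^{\beta+o(1)}$ with $0\le\beta\le\beta_0$. Take
\[
y=\max\{q^6,\exp((\log x)^{\delta/2})\}\le L^C,
\]
so that $\xi(q)\log y\ll(\log x)^{1-\delta/2}$. By Proposition \ref{prop:main}, we need only bound the inconvenient $n$ in a class $b$. Those with a repeated prime factor above $y$ number $O(x/y)=o(x/q)$. The others with $P(n)>L^C$ number $o(x/q)$ by Lemma \ref{lem:upper} with $k=1$, because $\Lambda_1(q)\ll\xi(q)\log_2x$.

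There remain the $L^C$-smooth $n$. If $\beta<\beta_0$, then Lemma \ref{lem:anti} and \eqref{eq:E}, summed over $S$, show that they number $o(x/q)$. This proves the first assertion.

Finally, let $\beta=\beta_0$, $|g(n)|\le n^{O(1)}$ and $qH(x)=o(x)$. Fix a small $\epsilon>0$. By Lemma \ref{lem:anti} and the first inequality in \eqref{eq:E}, the $n$ with $S>L^\epsilon$ contribute at most $xL^{-\beta_0-\epsilon/2+o(1)}=o(x/q)$. By the second inequality, those with $P(m)\ge L^{3\alpha_0/2}$ also contribute $o(x/q)$. Every other $n$ satisfies
\[
|g(n)|\le L^{O(\epsilon)}+L^{3\beta_0/4+o(1)}<q/2.
\]
For these $n$ the congruence determines $g(n)$ itself, so there are at most $H(x)=o(x/q)$ of them. \qed

\subsection{Optimality of the ranges: Proof of Corollary \ref{cor:ranges}}
In (a) we have $\xi(q)\ll1$, and both assertions follow from Theorem \ref{thm:single}. For $q$ as in (b), the maximal order of $\omega(q)$ gives $\xi(q)\ll D^{\omega(q)}\le(\log x)^{1-\delta+o(1)}$. So Theorem \ref{thm:single}(b) applies.

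To see that (b) is sharp, fix an integer $w\ne G(0)$ for which $G-w$ is separable. By Chebotarev's theorem, $G-w$ has $D$ distinct nonzero roots modulo a positive proportion of primes. Let $q$ be the product of the first $r=\lceil(1+\delta/2)\log_2x/\log D\rceil$ such primes beyond a large constant. Then $q\in\cQ$ and $\log q\sim r\log r$, so $q$ lies in the enlarged range.

By Page's theorem \cite[Chapter 20]{Da}, we have $\pi(x;q,v)\sim x/(\phi(q)\log x)$ uniformly for $v\in U_q$ and $q$ of this size, unless $q$ is a multiple of one exceptional modulus depending on $x$. We avoid that case by deleting at most one prime from $q$. The number of $p\le x$ with $g(p)\equiv w\pmod q$ is then
\[
\gg\frac{D^{r-1}x}{q\log x}\gg(\log x)^{\delta/2}\,\frac xq,
\]
so equidistribution fails. \qed

\section{The fewest large prime factors: Proof of Theorem \ref{thm:optR}}
From now on, $S$ denotes the product of the prime powers $p^a\parallel n$ with $p>q$ and $a\ge2$. Summing over all possible values of $S$, we have
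\[
\sum_S\frac{(q/2)^{\Omega(S)-\omega(S)}}S\le\prod_{p>q}\Bigl(1+\frac q{p^2}\Bigr)\ll1.
\]
Since $\Omega(S)-\omega(S)\ge\Omega(S)/2$, it follows that for fixed $j$,
\begin{equation}\label{eq:Ssum}
\sum_{\Omega(S)\ge j}\frac1S\ll q^{-\lceil j/2\rceil}.
\end{equation}

We work under the relaxed condition on $q$, with $y=\exp((\log x)^{1-\delta/2})$. Every convenient $n$ has $P_R(n)>q$. By Proposition \ref{prop:main}, it suffices to show that each class receives $o(x/q^M)$ inconvenient $n$ with $P_R(n)>q$. This then holds for larger $R$ as well.

We may discard the $O(x/y+x^{3/4})$ integers that have a repeated prime factor above $y$ or have $S>x^{1/2}$. Fix $S$, and put $k=\max\{R-\Omega(S),0\}$. Then $n/S$ has at least $k$ prime factors above $q$, none of them repeated, and $\bg(n/S)\equiv\bb-\bg(S)\pmod q$. We apply Lemma \ref{lem:upper} with $X=x/S$, and sum over $S$ by \eqref{eq:Ssum}. The count is
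\[
\ll\frac x{q^M}\cdot\frac{(\log_2x)^{O(1)}}{(\log x)^{\delta/2}}\sum_{k=0}^R\frac{\Lambda_k(q)}{q^{\lceil(R-k)/2\rceil}}.
\]
By Proposition \ref{prop:Lambda}, the last sum is $\ll\tau(q)^{O(1)}=(\log x)^{o(1)}$, as required.

It remains to check that $R=MD-\binom M2=\binom{M+1}2+M(D-M)$ is covered. If $D=M$, this is case (b). If $D>M$, choose a basis of the span of the $G_i'$ with distinct degrees $e_i\le D-1$. Then $\mu\le\deg W=\sum_ie_i-\binom M2\le M(D-M)$, and so $\kappa\le R$. \qed

\subsection{Optimality of the input restrictions}\label{ss:opt}
Take any family, and suppose that $R=\binom{M+1}2+\mu-1$ is positive. We show that, when $K$ is large, the left side of \eqref{eq:restr} can exceed $x/q^M$ by an unbounded factor. The same is then true for all smaller $R$.

Choose an algebraic number $\rho\ne0$ at which $W$ vanishes to order exactly $\mu$. Fix a large prime $\ell$ for which $\rho$ embeds in $\Z_\ell^\times$. There are $\Z_\ell$-linear combinations $F_1,\dots,F_M$ of the $G_i-G_i(\rho)$ that vanish at $\rho$ to distinct orders $d_i\in[1,D]$. The Wronskian of the $F_i'$ vanishes there to order $\sum_id_i-\binom{M+1}2$, so $\sum_id_i=R+1$.

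Let $q=\ell^{tD}\in\cQ$, where $\ell^t\asymp(\log x)^{R+1}$. Consider the products $n$ of $R$ distinct primes in $(q,x^{1/R}]$, all congruent to $\rho$ modulo $\ell^t$. By the Siegel--Walfisz theorem, there are $\gg x\ell^{-tR}(\log x)^{-R}$ of them. Each satisfies $\sum_{p\mid n}F_i(p)\equiv0\pmod{\ell^{td_i}}$ for all $i$. This confines $\bg(n)$ to $O(q^M\ell^{-t(R+1)})$ classes modulo $q$. One of these classes therefore receives $\gg(x\log x)/q^M$ integers.

For $G_i=(T-1)^{D-M+i}$ we have $\mu=M(D-M)$. So this family needs $R\ge MD-\binom M2$.

For squarefree moduli, we extend the example given for $M=2$ in \cite[\S6.1]{SR}. Let $M\ge2$ and $G_i=T^{2i-1}$, and let $q\asymp(\log x)^{2M-1}$ be prime. Consider the products $n$ of $2M-2$ distinct primes in $(q,x^{1/(2M-2)}]$ that can be arranged in pairs with $p+p'\equiv0\pmod q$. All of them have $\bg(n)\equiv\mathbf0\pmod q$. By the Siegel--Walfisz theorem, their number is
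\[
\gg\frac x{q^{M-1}(\log x)^{2M-2}}\gg\frac{x\log x}{q^M}.
\]
Hence $R=2M-2$ does not suffice.

\section{All moduli of size $x^{o(1)}$: Proof of Theorem \ref{thm:whole}}
Here we cannot afford the powers of $\log_2x$ in Lemma \ref{lem:upper}. We use instead the upper bound contained in the asymptotic formula for the Hilbert--Kamke problem in primes \cite[Chapter X]{Hua}. It states that for $k\ge2$ and fixed $t\ge t_0(k)$, the system
\[
p_1^i+\dots+p_t^i=n_i\qquad(1\le i\le k)
\]
has $O(Y^{t-k(k+1)/2}(\log Y)^{-t})$ solutions in primes $p_j\in(Y,2Y]$, uniformly in the $n_i$.

Take $k=\max\{D,2\}$, $t=t_0(k)$ and $Y\ge q$. The congruence $\sum_{j\le t}\bG(p_j)\equiv\bw\pmod q$ is a linear system in the $n_i$, with a fixed matrix of rank $M$. It leaves $O(q^{k-M})$ choices for $(n_i)$ modulo $q$, and so $O(Y^{k(k+1)/2}q^{-M})$ choices with $n_i\ll Y^i$. Hence it has $O(q^{-M}(Y/\log Y)^t)$ solutions in primes from $(Y,2Y]$. With $s=2t$, this gives
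\[
\sum_{\theta\in\T_q}\Bigl|\sum_{Y<p\le2Y}e(\theta\cdot\bG(p))\Bigr|^s\ll\Bigl(\frac Y{\log Y}\Bigr)^s.
\]
By H\"older's inequality, for any $Y_1,\dots,Y_s\ge q$,
\begin{equation}\label{eq:noloss}
\#\Bigl\{(p_j)\in\prod_{j=1}^s(Y_j,2Y_j]:\sum_{j=1}^s\bG(p_j)\equiv\bw\pmod q\Bigr\}\ll\frac1{q^M}\prod_{j=1}^s\frac{Y_j}{\log Y_j}.
\end{equation}

Set $R=s+2D$, and recall that $J>R$. For $z\le\infty$, consider the $n\le X$ in a given class modulo $q$ with $P_J(n)\le z$ and $P_1(n)>\dots>P_s(n)>\max\{q,P_{s+1}(n)\}$. (As before, the class is that of $\bg(n)$.) We claim that their number is
\begin{equation}\label{eq:compare}
\ll q^{-M}\,\#\{n'\le4^sX:P_J(n')\le z\}.
\end{equation}
Write $n=mP_1\cdots P_s$ with $P_j=P_j(n)\in(Y_j,2Y_j]$ and $Y_j\in\{q,2q,4q,\dots\}$, and fix $m$ and the $Y_j$. By \eqref{eq:noloss}, the number of choices for the $P_j$ is $O(q^{-M})$ times the number of tuples of primes $p_j'\in(2Y_j,4Y_j]$. The $p_j'$ are the $s$ largest prime factors of $n'=mp_1'\cdots p_s'\le4^sX$. Hence $P_J(n')=P_J(n)$, and each $n'$ arises at most $s!$ times. This proves the claim.

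Apply Proposition \ref{prop:main} with $y=\max\{q^6,\exp(\sqrt{\log x})\}=x^{o(1)}$. We must show that each class receives $o(x/q^M)$ inconvenient $n$ with $P_R(n)>q$. This is clear for bounded $q$, so let $q\to\infty$.

If $S=1$, then $P_J(n)\le y$, and \eqref{eq:compare} with $z=y$ gives the bound $o(x/q^M)$. If $S>1$ and $\Omega(S)\le2D$, we apply \eqref{eq:compare} to $n/S$ with $z=\infty$. By \eqref{eq:Ssum}, these $n$ number $\ll xq^{-M}\sum_{S>1}1/S\ll xq^{-M-1}$. Finally, \eqref{eq:Ssum} shows that only $O(xq^{-D-1})$ integers $n\le x$ have $\Omega(S)>2D$. Since $D\ge M$, this completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Ak} A.~P. Akande, \emph{Uniform distribution of polynomially-defined additive function to varying moduli}, arXiv:2401.04199.

\bibitem{ACK} G.~I. Arkhipov, V.~N. Chubarikov and A.~A. Karatsuba, \emph{Trigonometric sums in number theory and analysis}, de Gruyter, Berlin, 2004.

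\bibitem{CEP} E.~R. Canfield, P.~Erd\H os and C.~Pomerance, \emph{On a problem of Oppenheim concerning ``factorisatio numerorum''}, J. Number Theory 17 (1983), 1--28.

\bibitem{CZ} T.~Cochrane and Z.~Zheng, \emph{Pure and mixed exponential sums}, Acta Arith. 91 (1999), 249--278.

\bibitem{Da} H.~Davenport, \emph{Multiplicative number theory}, third ed., Springer, New York, 2000.

\bibitem{D69} H.~Delange, \emph{On integral-valued additive functions}, J. Number Theory 1 (1969), 419--430.

\bibitem{D74} H.~Delange, \emph{On integral-valued additive functions, II}, J. Number Theory 6 (1974), 161--170.

\bibitem{Hua} L.-K. Hua, \emph{Additive theory of prime numbers}, Transl. Math. Monographs, vol.~13, Amer. Math. Soc., Providence, RI, 1965.

\bibitem{Ko} S.~Konyagin, \emph{The number of solutions of congruences of the $n$th degree with one unknown}, Mat. Sb. (N.S.) 109(151) (1979), 171--187.

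\bibitem{KS} S.~V. Konyagin and T.~Steger, \emph{On polynomial congruences}, Math. Notes 55 (1994), 596--600.

\bibitem{LW} S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954), 819--827.

\bibitem{Mc} N.~McNew, \emph{Popular values of the largest prime divisor function}, arXiv:1504.05985.

\bibitem{PSR23} P.~Pollack and A.~Singha Roy, \emph{Distribution in coprime residue classes of polynomially-defined multiplicative functions}, Math. Z. 303 (2023), Paper No.~93.

\bibitem{PSR24} P.~Pollack and A.~Singha Roy, \emph{Mean values of multiplicative functions and applications to residue-class distribution}, arXiv:2402.16266.

\bibitem{SR} A.~Singha Roy, \emph{Joint distribution in residue classes of families of polynomially-defined additive functions}, arXiv:2401.00892.

\bibitem{Te} G.~Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, third ed., Amer. Math. Soc., Providence, RI, 2015.

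\bibitem{Wr} J.~Wright, \emph{The $H$ and $J$ functionals in the theory of complete exponential sums}, arXiv:2012.08211.

\end{thebibliography}
\end{document}
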